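\documentclass{amsart}
\usepackage{amssymb}

\newcommand\PP{\mathbb{P}}
\newcommand\calA{\mathcal{A}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\orpr[2]{\langle{#1},{#2}\rangle}
\newcommand\omegaseq[1]{\langle{#1}_n:n\in\omega\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$\PP$-diagonals and $\omega$-bounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, elementary proof of the theorem of Dow and Hart that
  a $\PP$-diagonal makes a compact Hausdorff space metrizable.
  Its main tool is a maximal centred family of $\omega$-bounded sets.
\end{abstract}

\maketitle

\section*{Introduction}

This note proves, from first principles, the metrization theorem for
compact spaces with a $\PP$-diagonal.

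Here are the terms involved; all our spaces are Hausdorff and nonempty.
We write $\PP$ for the set $\omega^\omega$ with its product topology and
its coordinatewise order~$\le$, and $\Delta$ for the diagonal of a
space~$X$.
The space has a \emph{$\PP$-diagonal} if there are compact sets $K_f$,
for $f\in\PP$, such that
\[
  X^2\setminus\Delta=\bigcup_{f\in\PP}K_f
  \qquad\text{and}\qquad
  K_f\subseteq K_g\text{ whenever }f\le g.
\]

Cascales, Orihuela and Tkachuk asked in \cite[Problem~4.1]{COT} whether
this forces a compact space to be metrizable, and showed that it does for
spaces of countable tightness.
Dow and Guerrero S\'anchez~\cite{DGS} proved that a counterexample would
map onto~$[0,1]^{\omega_1}$, and Dow and Hart~\cite{DH} solved the problem
by ruling out such a map.
This last step rests on a Baire category type lemma about what they call
BIG subsets of~$2^{\omega_1}$.
Its proof splits into three cases according to the values of
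$\mathfrak{b}$ and~$\mathfrak{d}$, and one of these requires a theorem of
Todor\v{c}evi\'c~\cite[Theorem~1.3]{T}.
Feng~\cite{F} followed the same route to treat covers indexed by the compact
subsets of the rationals.
The extension to covers indexed by the compact subsets of any separable
metric space is due to Guerrero S\'anchez~\cite{GS}; we cite that result
as reported in~\cite{DF} and have not examined its proof.

The proof below uses none of these results.
It involves neither cardinal invariants nor uncountable cubes, and it has no
cases; its prerequisites are Zorn's Lemma, Urysohn's Lemma and the
Lindel\"of property of~$\PP$.

Several of its ingredients are known.
The sets~$C_f$ of Lemma~\ref{lemma.Cf} and their cluster point property
are standard in the theory of $K$-analytic spaces, see~\cite{C}; arguments
like the proof of that lemma occur in \cite{COT}, \cite[Section~4]{F}
and~\cite[Section~3]{DF}.
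Lemma~\ref{lemma.maximal} is the classical argument about maximal families
of closed sets in a countably compact space.
The way in which Theorem~\ref{thm.centred} reaches its contradiction, by a
sequence all of whose increasing pairs lie in one member of the cover, is
taken from~\cite{DH}.

What we add is the idea of replacing the BIG sets by a maximal centred
family of $\omega$-bounded, rather than closed, subsets of~$X$ itself.
An $\omega$-bounded set belongs to such a family as soon as it meets every
member, and this makes the Baire category type lemma unnecessary.

\section*{Some preliminaries}

A family of sets is \emph{centred} if each finite subfamily has a common
point.
A \emph{cluster point} of a sequence $\omegaseq{x}$ is a point each of
whose neighbourhoods contains $x_n$ for infinitely many~$n$; in a compact
space every sequence has one.

For $f\in\PP$ and $n\in\omega$ put
\[
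  U_n(f)=\{g\in\PP: g(i)\le f(i)\text{ for all }i<n\}.
\]
We need three properties of these sets.
\begin{enumerate}
\item[(U1)] $U_n(f)$ is a neighbourhood of~$f$.
\item[(U2)] If $f\le g$ then $U_n(f)\subseteq U_n(g)$.
\item[(U3)] If $g_n\in U_n(f)$ for all~$n$ then, for each~$m$, the set
  $\{g_n:n\ge m\}$ has an upper bound in~$U_m(f)$.
\end{enumerate}
The first two are clear.
For the third use $h(i)=\max_{n\ge m}g_n(i)$.
The maximum exists because $g_n(i)\le f(i)$ whenever $n>i$, and the same
inequality gives $h(i)\le f(i)$ for $i<m$.

The Lindel\"of property will be used in the following form.

\begin{lemma}\label{lemma.lindelof}
  Let $s\mapsto f_s$ be any map from a set~$S$ to~$\PP$, and let $\calA$ be
  a family of sets such that each countable subfamily has a common point
  in~$S$.
  Then there is $f\in\PP$ such that for all $A\in\calA$ and $n\in\omega$
  some $s\in A\cap S$ satisfies $f_s\in U_n(f)$.
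\end{lemma}

\begin{proof}
  For $A\in\calA$ let $P_A$ be the closure in~$\PP$ of
  $\{f_s:s\in A\cap S\}$.
  Any countably many of the~$P_A$ have a common point.
  Since $\PP$ is Lindel\"of, some~$f$ belongs to all of them; by~(U1) this
  $f$ works.
\end{proof}

\section*{Families of $\omega$-bounded sets}

A subset~$A$ of a compact space~$X$ is \emph{$\omega$-bounded} if it
contains the closure, in~$X$, of each of its countable subsets.
In particular, if such a set contains a tail of a sequence then it contains
all cluster points of that sequence.

Closed sets are $\omega$-bounded, and so are intersections of
$\omega$-bounded sets.
For $x\in X$ the map $y\mapsto\orpr xy$ is a closed embedding of $X$
into~$X^2$, so images and preimages of $\omega$-bounded sets under this map
are $\omega$-bounded.

By Zorn's Lemma every centred family of $\omega$-bounded subsets of~$X$ is
contained in a maximal one.

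\begin{lemma}\label{lemma.maximal}
  Let $\calF$ be a maximal centred family of $\omega$-bounded subsets of a
  compact space.
  \begin{enumerate}
  \item[(a)] An $\omega$-bounded set that meets every member of~$\calF$
    belongs to~$\calF$.
  \item[(b)] $\calF$ is closed under countable intersections.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By maximality $\calF$ is closed under finite intersections.
  It therefore stays centred when we add a set as in~(a), which proves~(a).

  For~(b) let $F_n\in\calF$ for $n\in\omega$.
  Given $F\in\calF$, pick $x_n\in F\cap F_0\cap\dots\cap F_n$ for each~$n$.
  Each of the sets $F,F_0,F_1,\dots$ contains a tail of this sequence, so
  a cluster point of the sequence lies in all of them.
  Thus the $\omega$-bounded set $\bigcap_nF_n$ meets every $F\in\calF$, and
  (a)~applies.
\end{proof}

\section*{Enlarging the cover}

Let $X$ be a compact space with a $\PP$-diagonal, given by the sets~$K_f$.
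We enlarge these sets by putting
\[
  K(f,n)=\bigcup\{K_g:g\in U_n(f)\}
  \qquad\text{and}\qquad
  C_f=\bigcap_{n\in\omega}K(f,n).
\]
Every $C_f$ is disjoint from~$\Delta$, and by~(U2) we have
$C_f\subseteq C_g$ whenever $f\le g$.

\begin{lemma}\label{lemma.Cf}
  The sets $C_f$ have the following properties.
  \begin{enumerate}
  \item[(a)] Each $C_f$ is $\omega$-bounded.
  \item[(b)] If $\calA$ is a family of $\omega$-bounded subsets of~$X^2$ and
    each countable subfamily has a common point outside~$\Delta$, then some
    $C_f$ meets every member of~$\calA$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both parts follow from one observation:
  \begin{enumerate}
  \item[$(*)$] if $z_n\in K(f,n)$ for all~$n$ then every cluster point~$z$
    of $\omegaseq{z}$ is in~$C_f$.
  \end{enumerate}
  Indeed, choose $g_n\in U_n(f)$ with $z_n\in K_{g_n}$.
  Given~$m$, let $h\in U_m(f)$ be an upper bound of $\{g_n:n\ge m\}$, as
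  in~(U3).
  The closed set~$K_h$ contains $z_n$ for all $n\ge m$, so
  $z\in K_h\subseteq K(f,m)$.

  For~(a) let $D\subseteq C_f$ be countable and nonempty, and list it as
  $\omegaseq{z}$ with every point occurring infinitely often.
  Each point of~$\overline D$ is a cluster point of this sequence, so
  $\overline D\subseteq C_f$ by~$(*)$.

  For~(b) choose for each $z\in X^2\setminus\Delta$ an $f_z\in\PP$ with
  $z\in K_{f_z}$.
  Lemma~\ref{lemma.lindelof}, with $S=X^2\setminus\Delta$, provides an~$f$
  such that every $A\in\calA$ meets $K(f,n)$ for every~$n$.
  Given $A\in\calA$, pick $z_n\in A\cap K(f,n)$ and let $z$ be a cluster
  point of $\omegaseq{z}$.
  Then $z\in A$ because $A$ is $\omega$-bounded, and $z\in C_f$ by~$(*)$.
\end{proof}

\section*{The main result}

We first show that, given a $\PP$-diagonal, the $\omega$-bounded sets
have the same intersection property as the closed sets.

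\begin{theorem}\label{thm.centred}
  Let $X$ be a compact space with a $\PP$-diagonal.
  Then every centred family of $\omega$-bounded subsets of~$X$ has a common
  point.
\end{theorem}

\begin{proof}
  Suppose that $\calF$ is such a family and that $\bigcap\calF=\emptyset$.
  We may take $\calF$ to be maximal.

  Fix $x\in X$.
  Some member of~$\calF$ omits~$x$, so by Lemma~\ref{lemma.maximal}(b) any
  countably many members of~$\calF$ have a common point other than~$x$.
  Hence Lemma~\ref{lemma.Cf}(b) applies to the family
  $\{\{x\}\times F:F\in\calF\}$.
  It yields $f_x\in\PP$ such that the set
  \[
    F_x=\{y\in X:\orpr xy\in C_{f_x}\}
  \]
  meets every member of~$\calF$.
  This set is $\omega$-bounded by Lemma~\ref{lemma.Cf}(a), so
  $F_x\in\calF$ by Lemma~\ref{lemma.maximal}(a).

  Now apply Lemma~\ref{lemma.lindelof} to the map $x\mapsto f_x$ and the
  family~$\calF$, and let $f$ be the resulting member of~$\PP$.
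  As $\calF$ contains~$X$ and is closed under finite intersections, we can
  choose points $x_n\in X$ recursively so that
  \[
    x_n\in\bigcap_{m<n}F_{x_m}
    \qquad\text{and}\qquad
    f_{x_n}\in U_n(f).
  \]
  By~(U3) there is $g\in\PP$ with $f_{x_m}\le g$ for all~$m$.
  For $m<n$ we then have
  $\orpr{x_m}{x_n}\in C_{f_{x_m}}\subseteq C_g$.
  So the $\omega$-bounded set~$C_g$ contains the countable set
  $D=\{\orpr{x_m}{x_n}:m<n\}$, and hence its closure.

  Let $x$ be a cluster point of $\omegaseq{x}$.
  Every neighbourhood of~$x$ contains $x_m$ and~$x_n$ for some $m<n$, so
  $\orpr xx\in\overline D\subseteq C_g$.
  This contradicts $C_g\cap\Delta=\emptyset$.
\end{proof}

\begin{remark}
  Although we do not need it, Theorem~\ref{thm.centred} shows at once that
  $X$ has countable tightness.
  If $p\in\overline B$ then the union of the closures of the countable
  subsets of~$B$ is $\omega$-bounded, and it forms a centred family with the
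  closed neighbourhoods of~$p$.
  The common point can only be~$p$.
\end{remark}

Metrizability follows on applying Theorem~\ref{thm.centred} to the square
of the space.

\begin{theorem}[Dow and Hart]\label{thm.main}
  If $X$ is compact and has a $\PP$-diagonal then $X$ is metrizable.
\end{theorem}

\begin{proof}
  The compact space $X^2$ has a $\PP$-diagonal too, given by the compact
  sets
  \[
    L_f=\bigl\{\orpr{\orpr xy}{\orpr{x'}{y'}}:
        \orpr x{x'}\in K_f\text{ or }\orpr y{y'}\in K_f\bigr\}.
  \]

  Let $\calE$ be the family of all sets
  $E_\varphi=\{\orpr xy:\varphi(x)=\varphi(y)\}$, where
  $\varphi:X\to[0,1]^\omega$ is continuous.
  These sets are closed and contain~$\Delta$, and $\bigcap\calE=\Delta$ by
  Urysohn's Lemma.
  The family is closed under countable intersections, because countably many
  maps into~$[0,1]^\omega$ combine into one map into
  $([0,1]^\omega)^\omega\cong[0,1]^\omega$.

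  Suppose $\Delta\notin\calE$.
  Then by Lemma~\ref{lemma.Cf}(b) some $C_f$ meets every member of~$\calE$.
  So $\calE\cup\{C_f\}$ is a centred family of $\omega$-bounded subsets
  of~$X^2$ whose intersection is $\Delta\cap C_f=\emptyset$.
  This contradicts Theorem~\ref{thm.centred} for the space~$X^2$.

  Therefore $E_\varphi=\Delta$ for some~$\varphi$.
  This $\varphi$ is continuous and one-to-one, so it embeds the compact
  space~$X$ in~$[0,1]^\omega$.
\end{proof}

\begin{remark}
  About the ordered space~$\PP$ we used only the Lindel\"of property and
  (U1)--(U3).
  The same proof therefore gives the metrization theorems of \cite{F}
  and~\cite{GS} mentioned in the introduction.
  Given a separable metric space $(M,d)$, replace $\PP$ by the set of
  nonempty compact subsets of~$M$, ordered by inclusion.
  With the Hausdorff metric this is a separable metric space, hence
  Lindel\"of.
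  For a member~$f$ let $U_n(f)$ consist of the members contained in
  $\{p\in M:d(p,f)\le2^{-n}\}$.
  Then (U1) and~(U2) are clear, and for~(U3) we take
  $f\cup\bigcup_{n\ge m}g_n$.
  This set is compact because every open set that contains~$f$ contains all
  but finitely many of the~$g_n$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{C}
B.~Cascales,
\emph{On $K$-analytic locally convex spaces},
Arch. Math. (Basel) \textbf{49} (1987), 232--244.

\bibitem{COT}
B.~Cascales, J.~Orihuela and V.~V. Tkachuk,
\emph{Domination by second countable spaces and Lindel\"of
$\Sigma$-property},
Topology Appl. \textbf{158} (2011), 204--214.

\bibitem{DF}
A.~Dow and Z.~Feng,
\emph{Compact spaces with a $P$-base},
arXiv:2008.04405.

\bibitem{DGS}
A.~Dow and D.~Guerrero S\'anchez,
\emph{Domination conditions under which a compact space is metrisable},
Bull. Aust. Math. Soc. \textbf{91} (2015), 502--507.

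\bibitem{DH}
A.~Dow and K.~P. Hart,
\emph{Compact spaces with a $\PP$-diagonal},
Indag. Math. (N.S.) \textbf{27} (2016), 721--726; arXiv:1508.01541.

\bibitem{F}
Z.~Feng,
\emph{Spaces with a $\mathbb{Q}$-diagonal},
arXiv:1709.06879.

\bibitem{GS}
D.~Guerrero S\'anchez,
\emph{Spaces with an $M$-diagonal},
Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. RACSAM
\textbf{114} (2020).

\bibitem{T}
S.~Todor\v{c}evi\'c,
\emph{Partition problems in topology},
Contemporary Mathematics, vol.~84, American Mathematical Society,
Providence, RI, 1989.

\end{thebibliography}

\end{document}
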